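\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{de}{Definition}[section]
\newtheorem*{re*}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}
\title{Bergman Completeness of Unbounded Reinhardt and Balanced Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Kobayashi's completeness problem for two families of domains, assuming neither boundedness nor boundary regularity. A Reinhardt domain in $\C^n$ is Bergman complete exactly when it is pseudoconvex, its logarithmic image contains no line, and the rational directions at infinity of that image all come from coordinate hyperplanes meeting the domain. A pseudoconvex balanced domain in $\C^2$ is Bergman complete exactly when every polynomial is square integrable on it. We find, for example, a Bergman complete domain that is dense in $\C^2$ and on which all bounded continuous plurisubharmonic functions are constant.

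\medskip\noindent
{\bf AMS Classification Number:} 32F45, 32A07, 32A25, 32A36.
\end{abstract}
\maketitle

\section{Introduction}
The Bergman metric is one of the basic invariant metrics of several complex variables. If $\{\phi_j\}$ is a complete orthonormal system of $A^2(D)$, then the metric has the potential $\log K$, where
$$K(z)=\sum_j|\phi_j(z)|^2.$$
Kobayashi \cite{K} asked for which domains this metric is complete. Bremermann \cite{Br} had shown that a bounded Bergman complete domain is pseudoconvex. Ohsawa \cite{O} proved completeness for bounded pseudoconvex domains with $C^1$ boundary, and B\l ocki and Pflug \cite{BP} and Herbort \cite{H} proved it for bounded hyperconvex domains. Without any hypothesis on the boundary, the answer is known for two classical families of \emph{bounded} pseudoconvex domains:
\begin{itemize}
\item Reinhardt domains, where Zwonek \cite{Z} showed that the only obstruction is a certain rational direction in the logarithmic image.
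\item Balanced domains, which are all Bergman complete by a theorem of Jarnicki, Pflug, and Zwonek \cite{JPZ}.
\end{itemize}

Less is known for unbounded domains. Sufficient conditions appear in \cite{CKO,AGK}, and in the work of Pflug and Zwonek \cite{PZ1} on Hartogs domains, which includes Reinhardt domains in $\C^2$. Yuan \cite{Y} recently gave an obstruction to completeness at infinity for Reinhardt domains. In \cite{PZ2}, Pflug and Zwonek determined the square integrable polynomials on a pseudoconvex balanced domain in $\C^2$, and decided when such a domain carries the Bergman metric.

Here we remove the boundedness assumption for Reinhardt domains in all dimensions, and for balanced domains in dimension two. In both cases the condition we obtain is necessary and sufficient. The usual way to make $K$ large near the boundary is to solve a $\bar\partial$-equation with a bounded strictly plurisubharmonic weight, and an unbounded domain need not have one. The following computation, a special case of the criterion in \cite{PZ2}, shows what can replace it.

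\medskip
\noindent\textbf{Example.} Let $\ell_1,\dots,\ell_m$ be pairwise non-proportional linear forms on $\C^2$, let $a_j>0$ with $\sum a_j=1$, and put
$$D=\Big\{z\in\C^2:\prod_j|\ell_j(z)|^{a_j}<1\Big\}.$$
A homogeneous polynomial of degree $k-2$ is square integrable on $D$ if and only if it is divisible by $\prod\ell_j^{\lfloor ka_j\rfloor}$. When there are such polynomials, they form a space of dimension
$$k-1-\sum_j\lfloor ka_j\rfloor=\sum_j\big(ka_j-\lfloor ka_j\rfloor\big)-1.$$
Thus the square integrable functions come from fractional parts, and one should expect many of them only for suitable degrees.
\medskip

A general balanced domain in $\C^2$ corresponds to a probability measure $\mu$ on the projective line, in place of the masses $a_j$. We treat it by the following procedure:
\begin{enumerate}
\item reduce the estimate of $K$ to a weighted problem in one variable for each degree $k-2$.
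\item average over $k$, to find degrees for which the $k\mu$-masses of many small disks are far from the integers.
\item use a magnetic Hardy inequality on these disks to compensate for negative curvature added to the weight.
\item solve a $\bar\partial$-equation with the new weight.
\end{enumerate}
The inequality in Step (3) is due to Laptev and Weidl \cite{LW}. The relation between domains with a circle action and magnetic Schr\"odinger operators was used by Christ and Fu \cite{CF} to study compactness of the $\bar\partial$-Neumann operator. For Reinhardt domains we follow Zwonek \cite{Z} in using Diophantine approximation. The additional ingredient is a lemma on lattice points in affine slices of a cone, which controls $K$ along coordinate hyperplanes that extend to infinity.

Section 2 collects the preliminaries. Theorems 1 and 2 are stated and proved in Section 3, and examples follow in Section 4. In Section 5 we prove the necessity part of Theorem 2 in every dimension. Its converse for $n\ge3$ is not settled here.

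\section{Preliminaries}
Let $D\subseteq\C^n$ be a domain, and let $\Phi=(\phi_j):D\to\ell^2$. Then $\Phi$ is holomorphic, $K=\|\Phi\|^2$, and
\begin{equation}\label{ext}
|f(z)|^2\le K(z)\|f\|^2,\qquad f\in A^2(D).
\end{equation}
We write $z\to\partial_\infty D$ when $z$ leaves every compact subset of $D$.

\begin{de}
The domain $D$ carries the Bergman metric if $K>0$ and the map $[\Phi]:D\to\mathbb P(\ell^2)$ is an immersion. The metric is then the pullback of the Fubini--Study metric. We call $D$ Bergman complete if it carries the Bergman metric and this metric is complete.
\end{de}

\begin{de}
The domain $D$ satisfies Kobayashi's condition if it carries the Bergman metric and, for every $f\in A^2(D)$,
\begin{equation}\label{kob}
\lim_{z\to\partial_\infty D}\frac{|f(z)|^2}{K(z)}=0.
\end{equation}
\end{de}
By (\ref{ext}), it is enough to verify (\ref{kob}) on a set of functions with dense linear span. The next lemma is from \cite{K}. We include its proof to show that boundedness plays no role.

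\begin{lem}\label{Lk}
Kobayashi's condition implies Bergman completeness.
\end{lem}
\begin{proof}
Suppose $\{z_\nu\}$ is a Cauchy sequence that does not converge. Then $z_\nu\to\partial_\infty D$. Since $\mathbb P(\ell^2)$ is complete, $[\Phi(z_\nu)]$ converges to the line through a unit vector $(c_j)$. For $f=\sum\bar c_j\phi_j$ we obtain $|f(z_\nu)|^2/K(z_\nu)\to1$, contrary to (\ref{kob}).
\end{proof}

All our proofs of incompleteness use the following observation.

\begin{lem}\label{Lf}
Let $\gamma:(0,1]\to D$ be a smooth curve with $\gamma(t)\to\partial_\infty D$ as $t\to0$. Suppose $\Phi(\gamma(t))=t^m\Psi(t)$, where $m\in\Z$ and $\Psi$ is holomorphic and $\ell^2$-valued near $[0,1]$ in $\C$. Then $D$ is not Bergman complete.
\end{lem}
\begin{proof}
We may assume that $D$ carries the Bergman metric, so $\Psi\ne0$ on $(0,1]$. After changing $m$, also $\Psi(0)\neq0$. Then $[\Psi]$ is smooth on $[0,1]$, and $\gamma$ has finite length.
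\end{proof}

We recall the basic facts about a Reinhardt domain $D$; see \cite{JP}. Put
\begin{align*}
J&=\{j:D\cap\{z_j=0\}\ne\emptyset\},\\
\Lambda&=\{x\in\R^n:(e^{x_1},\dots,e^{x_n})\in D\}.
\end{align*}
The square integrable holomorphic monomials form a complete orthogonal system of $A^2(D)$. The domain $D$ is pseudoconvex if and only if $\Lambda$ is convex and, for each $j\in J$, $D$ is preserved by multiplication of $z_j$ by any $\lambda$ with $|\lambda|\le1$. The Laurent series of a function holomorphic on $D$ converges normally on the smallest pseudoconvex Reinhardt domain $\widehat D$ containing $D$.

We will use three further theorems.
\begin{itemize}
\item (Dirichlet) For $\xi\in\R^m$ there are $t_l\to\infty$ and $m_l\in\Z^m$ with $m_l-t_l\xi\to0$.
\item (Kronecker) If $E\subseteq\R^m$ is a subspace and $F$ is the span of $E\cap\Z^m$, then the closure of $\Z^m+E^\perp$ contains $F^\perp$.
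\item (Ohsawa--Takegoshi \cite{OT}) There is a constant $A_0$ such that, for every subharmonic $\varphi$ on the unit disk with $\varphi(0)>-\infty$, some holomorphic $f$ on the disk has $f(0)=1$ and $\int|f|^2e^{-2\varphi}\le A_0e^{-2\varphi(0)}$.
\end{itemize}

\section{Main Results}
We consider two kinds of domains.
\begin{itemize}
\item Reinhardt domains $D\subseteq\C^n$. When $\Lambda$ is convex, we let
$$C=\{v\in\R^n:\Lambda+tv\subseteq\Lambda\text{ for all }t\ge0\}$$
be its recession cone, a closed convex cone. We also set
$$\sigma=\{v\in\R^n:v_j\le0\text{ for }j\in J,\ v_j=0\text{ for }j\notin J\}.$$
If $D$ is pseudoconvex, then $\sigma\subseteq C$.
\item Pseudoconvex balanced domains $D=\{h<1\}\subsetneq\C^2$. Here $h(\lambda z)=|\lambda|h(z)$ and $\log h$ is plurisubharmonic. We set $u(\zeta)=\log h(1,\zeta)$. The Riesz measures $\frac1{2\pi}\Delta\log h(1,\cdot)$ and $\frac1{2\pi}\Delta\log h(\cdot,1)$ fit together to give a probability measure $\mu$ on $\mathbb P^1$.
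\end{itemize}

\begin{thm}
For a Reinhardt domain $D\subseteq\C^n$, the following are equivalent:
\begin{enumerate}
\item $D$ is Bergman complete.
\item $D$ is pseudoconvex, $\Lambda$ contains no line, and $C\cap\Z^n\subseteq\sigma$.
\item $D$ satisfies Kobayashi's condition.
\end{enumerate}
\end{thm}

\begin{thm}
For a pseudoconvex balanced domain $D\subsetneq\C^2$, the following are equivalent:
\begin{enumerate}
\item $D$ is Bergman complete.
\item $\mu$ has no atoms.
\item Every polynomial belongs to $A^2(D)$.
\item $D$ satisfies Kobayashi's condition.
\end{enumerate}
When they hold, $K(z)\to\infty$ as $z\to\partial_\infty D$.
\end{thm}

We begin with the lemmas for Theorem 1. For a pseudoconvex Reinhardt domain, put
\begin{align*}
C^*&=\{\xi\in\R^n:\ip\xi v<0\text{ for all }v\in C\setminus\{0\}\},\\
B&=C^*\cap\Z^n,\qquad N(\xi)=(2\pi)^n\int_\Lambda e^{2\ip\xi x}\,dx.
\end{align*}
The open convex cone $C^*$ is nonempty exactly when $\Lambda$ contains no line. We write $\mathbf 1$ for a vector whose entries all equal $1$. Polar coordinates give $\|z^{\beta-\mathbf 1}\|^2=N(\beta)$.

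\begin{lem}\label{LN}
The function $N$ is locally bounded on $C^*$ and infinite outside $C^*$. Consequently
\begin{equation}\label{ser}
K(z)=\sum_{\beta\in B}\frac{|z^{\beta-\mathbf 1}|^2}{N(\beta)}.
\end{equation}
\end{lem}
\begin{proof}
Let $Q\subset C^*$ be compact. There are $A,c>0$ with $\ip\xi x\le A-c|x|$ on $Q\times\Lambda$. Otherwise we would find $\xi_\nu\in Q$ and $x_\nu\in\Lambda$ with $\ip{\xi_\nu}{x_\nu}>\nu-|x_\nu|/\nu$. A limit $v$ of $x_\nu/|x_\nu|$ would then be a unit vector of $C$ with $\ip\xi v\ge0$ for some $\xi\in Q$. Hence $N$ is bounded on $Q$.

If $\ip\xi v\ge0$ for some nonzero $v\in C$, then the integrand is bounded below on a half-infinite cylinder in $\Lambda$, and $N(\xi)=\infty$. Finally, $\sigma\subseteq C$ gives $\beta_j\ge1$ for $\beta\in B$ and $j\in J$. Thus the monomials in (\ref{ser}) are holomorphic on $D$.
\end{proof}

\begin{lem}\label{Llat}
Let $P\subseteq\R^m$ be nonempty, open, and convex. Suppose $\sup_{\xi\in P}\ip w\xi=\infty$ for every nonzero $w\in\Z^m$. Then $P\cap\Z^m\neq\emptyset$. Moreover, for each $\beta\in P\cap\Z^m$ and each nonzero $v\in\R^m$, some $\beta'\in P\cap\Z^m$ satisfies $\ip{\beta'-\beta}v>0$.
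\end{lem}
\begin{proof}
Let $W$ be the convex cone of those $w\in\R^m$ for which $\ip w\cdot$ is bounded above on $P$, and let $E$ be its span. Since $P$ is an intersection of open half-spaces with normals in $W$, we have $P+E^\perp=P$. We use induction on $\dim E$. If $E=0$, then $P=\R^m$ and the statement is clear.

Suppose $E\ne0$, and let $F$ be the span of $E\cap\Z^m$. The cone $W$ has interior points in $E$ and contains no nonzero rational vector, so $F\ne E$. The set $P'=P+F^\perp$ satisfies the hypothesis, and its cone $W$ lies in $F$. Hence the lemma holds for $P'$.

Because $P$ is open and $P+E^\perp=P$, Kronecker's theorem gives the following fact.
\begin{itemize}
\item[($*$)] If $\xi\in P\cap(\Z^m+F^\perp)$, then there are points of $P\cap\Z^m$ whose orthogonal projections to $E$ are arbitrarily close to that of $\xi$.
\end{itemize}
Since $P'$ contains a lattice point, such a $\xi$ exists. Thus $P\cap\Z^m\ne\emptyset$. For the second assertion we distinguish three cases.

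If $v\notin E$, choose $\eta\in E^\perp$ with $\ip\eta v>0$, and apply Dirichlet's theorem to $\eta$. Then $\beta'=\beta+m_l$ works for large $l$.

If $v\in E\setminus F$, choose $\eta\in F^\perp$ with $\ip\eta v>0$, and apply ($*$) to $\xi=\beta+s\eta$ for small $s>0$.

If $v\in F$, the induction hypothesis gives $\beta''\in P'\cap\Z^m$ with $\ip{\beta''-\beta}v>0$. Apply ($*$) to a point $\xi\in P\cap(\beta''+F^\perp)$.
\end{proof}

We split $\R^n$ as $\R^J\times\R^{J^c}$, and write $\beta_J$ for the first component of $\beta$.

\begin{lem}\label{Lsl}
Assume (2) of Theorem 1, and let $b\in\R^J$ have positive entries. Then the slice $P_b=\{\eta\in\R^{J^c}:(b,\eta)\in C^*\}$ satisfies the hypotheses of Lemma \ref{Llat}.
\end{lem}
\begin{proof}
We first note two properties of $C$.

The convex set $C\cap(\R^J\times\{0\})$ contains $\sigma$, and so it has interior points relative to $\R^J$. If it were larger than the closed set $\sigma$, it would contain a rational vector outside $\sigma$. Hence it equals $\sigma$.

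Also $C$ contains no vector $(p,w)$ with $0\ne w\in\Z^{J^c}$. Indeed, adding a suitable element of $\sigma$ would give an integer vector of $C\setminus\sigma$.

Now let $H$ be either $\{b\}\times\R^{J^c}$ or $\{(b,\eta):\ip w\eta\ge M\}$, where $0\neq w\in\Z^{J^c}$ and $M\in\R$. We must show that $H$ meets $C^*$. If it does not, there is a nonzero vector $(p,q)$ whose scalar product is nonpositive with each point of the cone $C^*$ and nonnegative with each point of $H$. The first property gives $(p,q)\in C$, by the bipolar theorem. The second forces $q$ to be zero or a positive multiple of $w$. We have just excluded the latter. Therefore $(p,0)$ is a nonzero element of $\sigma$. Then $\ip pb<0$, a contradiction.
\end{proof}

\begin{lem}\label{Lbd}
Assume (2) of Theorem 1. If $p\in\partial D$ and $p_j\neq0$ for all $j\notin J$, then $K(z)\to\infty$ as $z\to p$.
\end{lem}
\begin{proof}
By Lemmas \ref{Llat} and \ref{Lsl}, there is a $\beta\in B$ with $\beta_J=\mathbf 1$. Note that $p^{\beta-\mathbf 1}\ne0$. Let $S=\{j:p_j=0\}\subseteq J$. Define $y\in\R^n$ by $y_j=\log|p_j|$ for $j\notin S$ and $y_j=0$ for $j\in S$.

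The open convex set $\Lambda+\R^S$ does not contain $y$. Otherwise, shrinking the coordinates in $S$ to zero would show that $p\in D$. Hence there is a nonzero $\xi$, with $\xi_j=0$ for $j\in S$, such that $\ip\xi x\le\ip\xi y$ for $x\in\Lambda$.

Choose $t_l\to\infty$ and integer vectors $m_l$, vanishing in the coordinates in $S$, with $\delta_l=m_l-t_l\xi\to0$. Then
$$N(\beta+m_l)\le e^{2t_l\ip\xi y}N(\beta+\delta_l).$$
By Lemma \ref{LN}, for large $l$ we have $\beta+m_l\in B$ and
$$\frac{|p^{\beta+m_l-\mathbf 1}|^2}{N(\beta+m_l)}\ge\frac{|p^{\beta-\mathbf 1}|^2e^{2\ip{\delta_l}y}}{N(\beta+\delta_l)}\ge c>0.$$
Since $|m_l|\to\infty$, the series (\ref{ser}) diverges at $p$. Its terms are nonnegative and continuous at $p$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem 1]
By Lemma \ref{Lk}, (3) implies (1).

Assume (1), and take the $\phi_j$ to be normalized monomials. The function $\sum\phi_j^2$ is holomorphic on $D$, so this Laurent series converges normally on $\widehat D$. Thus $\Phi$ is holomorphic on $\widehat D$. If $D\neq\widehat D$, there is a segment in $\widehat D$ that lies in $D$ except for one endpoint, and Lemma \ref{Lf} gives a contradiction. Hence $D$ is pseudoconvex. Since $K>0$, the set $B$ is nonempty, and $\Lambda$ contains no line.

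Suppose $v\in(C\cap\Z^n)\setminus\sigma$. Fix $a\in D$ with no zero coordinate, and put
$$\gamma(t)=(a_1t^{-v_1},\dots,a_nt^{-v_n}).$$
Then $\gamma(t)\in D$ for $0<t<1+\epsilon$. Either some $v_j>0$, or $v_j<0$ for some $j\notin J$. In both cases $\gamma(t)\to\partial_\infty D$ as $t\to0$. We have
$$\Phi(\gamma(t))=t^{\ip{\mathbf 1}v}\Big(N(\beta)^{-1/2}a^{\beta-\mathbf 1}t^{-\ip\beta v}\Big)_{\beta\in B}.$$
The exponents $-\ip\beta v$ are positive integers. Hence the last vector is holomorphic for $|t|<1+\epsilon$, and Lemma \ref{Lf} gives a contradiction. This proves (2).

Assume (2). Lemmas \ref{Llat} and \ref{Lsl} show that, for each $\beta\in B$:
\begin{itemize}
\item[(i)] the vectors $\beta'-\beta$, with $\beta'\in B$ and $\beta'_J=\beta_J$, generate $\{0\}\times\R^{J^c}$ as a convex cone.
\item[(ii)] for each $j\in J$, some $\beta'\in B$ has $\beta'_J=\beta_J+e_j$.
\end{itemize}
Take $\beta\in B$ with $\beta_J=\mathbf 1$. Then $z^{\beta-\mathbf 1}$ has no zeros on $D$, so $K>0$. By (i), the quotients $z^{\beta'-\beta}$ include $|J^c|$ monomials in the variables $z_j$, $j\notin J$, with independent exponents. By (ii), for each $j\in J$ they include $z_j$ times a monomial in those variables. These $n$ functions have independent differentials at every point of $D$. Thus $D$ carries the Bergman metric.

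It remains to prove (\ref{kob}) for $f=z^{\beta-\mathbf 1}$, where now $\beta\in B$ is arbitrary. Suppose $z_\nu\to\partial_\infty D$ and $|z_\nu^{\beta-\mathbf 1}|^2> cK(z_\nu)$ with $c>0$. After a small perturbation, no coordinate of $z_\nu$ vanishes. By (\ref{ser}), the sequence $z_\nu^{\beta'-\beta}$ is bounded for each $\beta'\in B$.

By (i), the coordinates of $z_\nu$ outside $J$ are bounded and bounded away from zero. By (ii), the remaining coordinates are bounded. A subsequence therefore converges to a point $p$ as in Lemma \ref{Lbd}. Along it $z_\nu^{\beta-\mathbf 1}$ is bounded and $K(z_\nu)\to\infty$, a contradiction.
\end{proof}

We turn to balanced domains. The space $A^2(D)$ is the orthogonal sum of its subspaces of homogeneous polynomials. If $p$ is homogeneous of degree $k-2$ and $q(\zeta)=p(1,\zeta)$, then the substitution $z_2=\zeta z_1$ gives
\begin{equation}\label{norm}
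\int_D|p|^2=\frac\pi k\int_\C|q|^2e^{-2ku}.
\end{equation}
Let $d(t)$ denote the distance from $t\in\R$ to $\Z$. The next lemma combines H\"ormander's method with the inequality of \cite{LW}.

\begin{lem}\label{Lh}
Let $\psi$ be a smooth real function on $\C$, and let the disks $\{|\zeta-a_j|<R\}$, $1\le j\le m$, be disjoint. Put
$$\Theta_j(r)=\frac1{2\pi}\int_{|\zeta-a_j|<r}\Delta\psi.$$
Let $V(\zeta)=d(\Theta_j(r))^2/r^2$ when $0<r=|\zeta-a_j|<R$, and let $V=0$ elsewhere. Suppose $\Delta\psi+V\ge4\omega$, where $\omega$ is positive and continuous. Then for each $F\in C_0^\infty(\C)$ there is a $g$ with
$$g_{\bar\zeta}=F,\qquad\int|g|^2e^{-2\psi}\le\int\frac{|F|^2}{\omega}e^{-2\psi}.$$
\end{lem}
\begin{proof}
Write $\zeta=x+iy$, $X=\partial_x+i\psi_y$, and $Y=\partial_y-i\psi_x$. Then $\partial_\zeta-\psi_\zeta=\frac12(X-iY)$. For $w\in C_0^\infty(\C)$, integration by parts gives
\begin{equation}\label{bochner}
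4\int|w_\zeta-\psi_\zeta w|^2=\int\big(|Xw|^2+|Yw|^2+\Delta\psi\,|w|^2\big).
\end{equation}
In polar coordinates centered at $a_j$,
$$|Xw|^2+|Yw|^2\ge r^{-2}\big|(\partial_\theta-ir\psi_r)w\big|^2.$$
The mean of $r\psi_r$ over the circle of radius $r$ is $\Theta_j(r)$. Multiplication by a unimodular function on that circle therefore conjugates $\partial_\theta-ir\psi_r$ to $\partial_\theta-i\Theta_j(r)$. Expanding in Fourier series yields
$$\int_0^{2\pi}\big|(\partial_\theta-ir\psi_r)w\big|^2d\theta\ge d(\Theta_j(r))^2\int_0^{2\pi}|w|^2d\theta.$$
Hence the right side of (\ref{bochner}) is at least $4\int\omega|w|^2$. Taking $w=ve^\psi$, we obtain for all $v\in C_0^\infty(\C)$
$$\Big|\int F\bar v\Big|^2\le\int\frac{|F|^2}\omega e^{-2\psi}\cdot\int|v_\zeta|^2e^{2\psi}.$$
The Hahn--Banach theorem now gives $g$, with the stated bound, such that $-\int g\,\overline{v_\zeta}=\int F\bar v$ for all such $v$.
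\end{proof}

\begin{lem}\label{Lkey}
Suppose $\mu$ has no atoms and $u(0)>-\infty$. There is a constant $A$ such that, for infinitely many $k$, some polynomial $q$ of degree at most $k-2$ satisfies
$$q(0)=1,\qquad\int_\C|q|^2e^{-2ku}\le Ae^{-2ku(0)}.$$
\end{lem}
\begin{proof}
\textbf{Step 1. The choice of $k$.} The support of $\mu$ is infinite. Choose distinct points $a_1,\dots,a_{128}\in\C$ in it, and choose $R\le1/4$ so that the disks $\{|\zeta-a_j|<R\}$ are disjoint. Let $I=(e^{-16}R,R)$. For $r\in I$, the number
$$\theta_j(r)=\mu\{|\zeta-a_j|<r\}$$
lies strictly between $0$ and $1$. Put
$$G_{j,k}=\{r\in I:d(k\theta_j(r))>1/8\}.$$
For fixed $j$ and $r$, the mean of $\sin^2(\pi k\theta_j(r))$ over $1\le k\le m$ tends to $1/2$ as $m\to\infty$. When $r\notin G_{j,k}$, this quantity is at most $\sin^2(\pi/8)<1/6$. Hence the set of $k$ with $r\in G_{j,k}$ has lower density at least $1/3$. Since $\int_Idr/r=16$, Fatou's lemma gives
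$$\liminf_{m\to\infty}\frac1m\sum_{k=1}^m\sum_j\int_{G_{j,k}}\frac{dr}r\ge\frac{128\cdot16}3>512.$$
Therefore infinitely many $k\geq2$ satisfy
\begin{equation}\label{good}
\sum_j\int_{G_{j,k}}\frac{dr}r>512.
\end{equation}
Fix such a $k$. The constants $A_1,A_2$ below depend neither on $k$ nor on $\epsilon$.

\textbf{Step 2. The weight.} Let $u_\epsilon$ be the standard smooth subharmonic regularizations, which decrease to $u$. Define $\theta^\epsilon_j$ and the open sets $G^\epsilon_{j,k}$ using $\frac1{2\pi}\Delta u_\epsilon$ in place of $\mu$. We have $\theta_j^\epsilon(r)\to\theta_j(r)$ for all but countably many $r$. By Fatou's lemma, (\ref{good}) holds for the sets $G^\epsilon_{j,k}$ when $\epsilon$ is small. We can thus choose $\rho_j\in C_0^\infty(G^\epsilon_{j,k})$ with
$$0\le\rho_j\le1,\qquad\sum_j\int\rho_j(r)\frac{dr}r=512.$$

Let $\nu$ be the measure with density
$$\sum_j\frac{\rho_j(|\zeta-a_j|)}{512\pi|\zeta-a_j|^2}.$$
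It has total mass $2$, and mass at most $1/16$ in each of our disks. Its support and its density are bounded independently of $k$ and $\epsilon$. Hence its potential $U(\zeta)=\int\log|\zeta-\eta|\,d\nu(\eta)$ satisfies $|U-\log(1+|\zeta|^2)|\le A_1$. Put
$$\psi=ku_\epsilon+\tfrac12\log(1+|\zeta|^2)-U.$$
Then
\begin{equation}\label{comp}
e^{-2A_1}\le\frac{e^{-2\psi}}{(1+|\zeta|^2)e^{-2ku_\epsilon}}\le e^{2A_1}.
\end{equation}

The second term of $\psi$ has Laplacian $2(1+|\zeta|^2)^{-2}$, so it contributes a number in $[0,1/16]$ to $\Theta_j(r)$. The third term contributes a number in $[-1/16,0]$. Thus $d(\Theta_j(r))\ge1/16$ for $r\in G^\epsilon_{j,k}$. On the $j$th disk it follows that
$$V\ge\frac{\rho_j(r)}{256r^2}=\Delta U,$$
and $\Delta U=0$ outside the disks. Therefore $\Delta\psi+V\ge2(1+|\zeta|^2)^{-2}$, and Lemma \ref{Lh} applies with $\omega=\frac12(1+|\zeta|^2)^{-2}$.

\textbf{Step 3. The polynomial.} Let $f$ be given by the Ohsawa--Takegoshi theorem for $\varphi=ku$. Fix a smooth function $\chi$ with compact support in the unit disk and equal to $1$ for $|\zeta|\le1/2$. Apply Lemma \ref{Lh} to $F=f\chi_{\bar\zeta}/\zeta$, and set
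$$q_\epsilon=\chi f-\zeta g.$$
Then $q_\epsilon$ is entire. Since $g$ is holomorphic near $0$, we have $q_\epsilon(0)=1$. Using (\ref{comp}) and $u_\epsilon\ge u$, we obtain
$$\int|q_\epsilon|^2e^{-2ku_\epsilon}\le A_2\int_{|\zeta|<1}|f|^2e^{-2ku}\le A_2A_0e^{-2ku(0)}.$$

The function $h$ is bounded on the unit sphere, so $u_\epsilon\le\log^+|\zeta|+O(1)$ uniformly for small $\epsilon$. Hence $q_\epsilon$ is a polynomial of degree at most $k-2$, and its coefficients stay bounded as $\epsilon\to0$. By Fatou's lemma, a subsequential limit $q$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Unitary changes of coordinates preserve all four conditions. Suppose $\mu$ has an atom of mass $a>0$, which we place at $\zeta=0$. Then $u\le a\log|\zeta|+O(1)$ near $0$, and $D$ contains the $z_1$-axis. By (\ref{norm}), every square integrable homogeneous polynomial of degree $k-2$ vanishes on this axis once $ka\ge1$. Thus (3) fails. Moreover, if the $\phi_j$ are homogeneous, then $\Phi(1/t,0)$ is a polynomial in $1/t$. By Lemma \ref{Lf}, (1) fails. Hence each of (1) and (3) implies (2).

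Assume (2). A subharmonic function whose Riesz measure has no atoms has all its negative exponentials locally integrable \cite{S}. Applying this in both charts of $\mathbb P^1$ and using (\ref{norm}), we obtain (3). In particular, $D$ carries the Bergman metric. By (\ref{ext}), for each $m$ there is a $c_m>0$ with
\begin{equation}\label{inf}
K(z)\ge c_m|z|^{2m}.
\end{equation}

Let $z^0\in\partial D$. We may assume $z^0=(s,0)$ with $s>0$. Then $se^{u(0)}=h(z^0)\ge1$, so $u(0)>-\infty$. Take $k$ and $q$ from Lemma \ref{Lkey}, and put $p(z)=z_1^{k-2}q(z_2/z_1)$. By (\ref{ext}) and (\ref{norm}),
$$\liminf_{z\to z^0}K(z)\ge\frac{|p(z^0)|^2}{\|p\|^2}\ge\frac{k}{\pi As^4}\big(se^{u(0)}\big)^{2k}\ge\frac k{\pi As^4}.$$
This holds for infinitely many $k$. Therefore $K(z)\to\infty$ as $z\to z^0$.

Together with (\ref{inf}), this gives (\ref{kob}) for every polynomial, including the constant $1$. Polynomials are dense in $A^2(D)$, so (4) holds. Finally, (4) implies (1) by Lemma \ref{Lk}.
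\end{proof}

\section{Examples}
The first three examples illustrate Theorem 1, and the last illustrates Theorem 2.

\begin{ex}\rm
Let $D$ be a pseudoconvex Reinhardt domain containing the origin. Then $\sigma$ is the negative orthant, and condition (2) of Theorem 1 says that $C=\sigma$. By Lemma \ref{LN}, $D$ is Bergman complete exactly when every polynomial is square integrable. Thus $\{|z_2|<e^{-|z_1|^2}\}$ is Bergman complete. On
$$\{z\in\C^2:|z_2|<1,\ |z_1^3z_2|<1\},$$
the functions $1,z_1,z_2$ are square integrable and $(1,-3)\in C$. This domain carries the Bergman metric, but the metric is incomplete.
\end{ex}

\begin{ex}\rm
For $a>0$, let
$$D=\{z\in\C^2:|z_1|>1,\ |z_1|^a<|z_2|<2|z_1|^a\}.$$
Here $J=\emptyset$, and $C$ is the ray through $v=(1,a)$. Hence $D$ is Bergman complete if and only if $a$ is irrational. Since $\ip{\beta-\mathbf 1}v<-1-a$ for $\beta\in B$, the series (\ref{ser}) tends to zero along each ray of $\Lambda$. So the last assertion of Theorem 2 has no counterpart in Theorem 1.
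\end{ex}

\begin{ex}\rm
In $\R^4$, let
$$C=\{(-s,x,y,\sqrt2\,y):s,y\ge0,\ x^2\le sy\},$$
and let $\Lambda$ be the set of points at distance less than $1$ from $C$. Let $D$ be the pseudoconvex Reinhardt domain with logarithmic image $\Lambda$ and $J=\{1\}$. An integer vector of $C$ has $y=0$, hence $x=0$, and so it lies in $\sigma$. Thus $D$ is Bergman complete. The projection of $C$ to $\R^{J^c}$ is not closed, and its closure contains a rational line. For this reason Lemma \ref{Llat} is stated for general convex sets rather than for cones.
\end{ex}

\begin{ex}\rm
Let $\mu_0$ be a probability measure without atoms on a compact polar subset of $\C$. Its logarithmic potential equals $-\infty$ at some point, which we take to be $0$. Let $\{\eta_j\}$ be dense in $\C$, and let $\mu_j$ be the translate of $\mu_0$ by $\eta_j$. Choose $c_j>0$ with $\sum c_j=1$ and $\sum c_j\log^+|\eta_j|<\infty$. Put
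$$\mu=\sum_jc_j\mu_j,\qquad\log h(z)=\int\log|z_2-\eta z_1|\,d\mu(\eta).$$
By Theorem 2, the domain $D=\{h<1\}$ is Bergman complete and has finite volume.

On the other hand, $D$ contains every line $z_2=\eta_jz_1$, so it is dense in $\C^2$. A plurisubharmonic function on $D$ that is bounded above is constant on each of these lines, and the lines all pass through the origin. If the function is continuous, it is therefore constant on $D$. In particular, $D$ has no nonconstant bounded holomorphic functions.
\end{ex}

\section{Higher Dimensional Analogues}
Let $D=\{h<1\}\subsetneq\C^n$ be pseudoconvex and balanced. The atoms of $\mu$ are now replaced by the Lelong numbers of $\log h$ away from the origin.

\begin{thm}
If $D$ is Bergman complete, then the Lelong numbers of $\log h$ vanish on $\C^n\setminus\{0\}$, and every polynomial belongs to $A^2(D)$.
\end{thm}
\begin{proof}
By polar coordinates, a homogeneous polynomial $p$ of degree $k-n$ lies in $A^2(D)$ if and only if $|p|^2h^{-2k}$ is locally integrable on $\C^n\setminus\{0\}$. Suppose the Lelong number at $z^0\ne0$ is $a>0$. Then $\log h\le a\log|z-z^0|+O(1)$ near $z^0$. Thus $\C z^0\subset D$, and $p(z^0)=0$ whenever $p\in A^2(D)$ and $ka\ge n$. Lemma \ref{Lf}, applied to $\gamma(t)=z^0/t$, shows that $D$ is not Bergman complete. When all these Lelong numbers vanish, $h^{-2k}$ is locally integrable off the origin for every $k$, by Skoda's theorem \cite{S}.
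\end{proof}

\begin{re*}
The converse of Theorem 3 holds for $n=2$ by Theorem 2, and for Reinhardt domains in every dimension by Example 4.1. In general, (\ref{inf}) reduces it to showing that $K\to\infty$ at the finite boundary points. Our proof of this uses the identity (\ref{bochner}), which is special to one variable. We do not know whether the converse holds for all balanced domains when $n\ge3$.
\end{re*}

\end{document}
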